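\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\Tm}{T_{\min}}

\begin{document}

\title{Canonical purification and reflected entropy for causally connected subregions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we construct a canonical purification of the non-Hermitian transition operator $T$ of two timelike intervals. This gives an operator definition of the timelike reflected entropy, which has so far been defined only by continuing twist correlators. The replica partition functions of $T$ determine a minimal form $\Tm$, and the purification exists if and only if the rank of $\Tm$ equals the number of its nonzero eigenvalues. For finite reflection-positive lattice models, interacting or not, we prove that it exists at almost all real times and that its reflected entropy is the Wick rotation of the reflected entropy of an ordinary density matrix. For free left and right movers in any state, $\Tm$ is a partially transposed density matrix, and the reflected entropy can be complex.

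In every two-dimensional CFT, for the vacuum and its conformal images, the timelike reflected entropy computed by the replica method equals that of two spacelike intervals. This holds at finite central charge and for intervals of arbitrary lengths and boosts. We compute the timelike entanglement wedge cross section for all these configurations in AdS$_3$, prove that it is positive, and obtain $S_R=2E_W$ at leading order in $G$. For strips in higher dimensions the continued cross section is not always positive: it is negative in AdS$_5$.
\end{abstract}

\tableofcontents

\section{Introduction}

Much of what is known about the emergence of spacetime in AdS/CFT has been learned from entanglement. The Ryu--Takayanagi (RT) formula and its covariant version \cite{RT,HRT} express the entanglement entropy (EE) of a boundary region as a bulk area. For a mixed state of two regions, finer information is carried by the entanglement wedge cross section (EWCS) \cite{TU,Nguyen}, which computes one half of the reflected entropy \cite{DF}. The reflected entropy has a simple operator meaning: one regards $\sqrt{\rho_{AB}}$ as a vector in a doubled Hilbert space and takes the EE of $AA^*$.

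These ideas have been extended to regions that do not lie on one Cauchy surface. Timelike EE was introduced in \cite{Doi1,Doi2} and related to complex extremal surfaces in \cite{HOS1,HOS2}. In \cite{MAP}, it was derived from a transition operator that encodes Wightman functions and is in general not Hermitian; see also \cite{Guo,Harper}. Similar temporal operators appeared earlier in tensor networks \cite{Banuls,HM}.

Gong, Guo and Xu \cite{GGX} extended the EWCS to this setting. They defined it by a stationarity condition and evaluated it for two equal time intervals at one spatial point in AdS$_3$ and BTZ. The result is one half of the analytic continuation of the large-$c$ reflected entropy. They left open whether this continuation comes from any purification. The difficulties are that a non-Hermitian operator may have no square root or many, and that it is not clear which bra should accompany the purified ket.

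Later work has treated single-interval twist correlators \cite{Bernamonti}, spectra and negativities in Gaussian systems \cite{WG1,WG2}, and the imaginary part of timelike EE \cite{Ichikawa}. A pseudo reflected entropy for post-selected states was proposed earlier in \cite{Nakata}. As far as we know, none of these works constructs the purification asked for in \cite{GGX}. Our results are the following.

\begin{itemize}
\item We define canonical purifications for a finite-dimensional transition operator and give a necessary and sufficient condition for their existence. Their replica partition functions are the twist correlators used in \cite{GGX}. Pairing the purified ket with its Hermitian conjugate fails this test.

\item In reflection-positive lattice models the condition holds at almost all real times, and Wick rotation selects one square root. The continuation prescription of \cite{GGX} then computes the entropy of an actual purification.

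\item For free left and right movers we solve the problem in every state. We find states whose reflected spectrum is complex, a possibility raised in \cite{GGX}.

\item In any two-dimensional CFT, the vacuum replica partition functions of two chronologically ordered timelike intervals equal spacelike ones up to a phase, which cancels in the reflected entropy. Together with the known spacelike duality, this gives $S_R=2E_W$ for arbitrary lengths and boosts, with no further assumption about the dominant channel.
\end{itemize}

The results for finite systems are exact. In the continuum we use the replica method in its usual form, removing the cutoff before continuing the replica numbers. Section~\ref{sec:pur} gives the construction, Section~\ref{sec:SR} applies it, and Section~\ref{sec:EW} treats the bulk dual. The longer proofs are in the appendices.

\section{Canonical purification of the transition operator}\label{sec:pur}

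In this section we first recall the transition operator of two time intervals. We then remove the part of it that is invisible to the replica method, and construct the purification. All Hilbert spaces here are finite-dimensional.

\subsection{Setup and twist operators}

Let $u=t-x$ and $v=t+x$. We take four chronologically ordered points $p_j=(t_j,x_j)$, that is,
\begin{equation}\label{chain}
u_1<u_2<u_3<u_4,\qquad v_1<v_2<v_3<v_4 .
\end{equation}
The two timelike intervals are $\cT_1=[p_1,p_2]$ and $\cT_2=[p_3,p_4]$. Following \cite{GGX}, let $A_1$ and $A_2$ be the half-spaces to the right of $p_1$ and $p_3$, and let $B_1$ and $B_2$ be the half-spaces to the left of $p_2$ and $p_4$. For a pure state $|\Psi\rangle$, the transition operator $T$ is defined by\footnote{The opposite ordering gives $T^\dagger$. A mixed state is purified first, and the purifying system is included in the left half-spaces.}
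\begin{multline}\label{Tdef}
\Tr\big[T\,(O_{A_1}\otimes O_{B_1}\otimes O_{A_2}\otimes O_{B_2})\big]\\
=\langle\Psi|O_{B_2}(t_4)\,O_{A_2}(t_3)\,O_{B_1}(t_2)\,O_{A_1}(t_1)|\Psi\rangle .
\end{multline}
It has unit trace and acts on $\cH=\cH_1\otimes\cH_2$, where $\cH_a=\cH_{A_a}\otimes\cH_{B_a}$.

For permutations $g_1,g_2\in S_N$, the replica partition function is
\begin{equation}
Z_T(g_1,g_2)=\Tr\big[T^{\otimes N}(g_1\otimes g_2)\big],
\end{equation}
where $g_a$ permutes the copies of $\cH_a$. Let $\sigma_g(p)$ be the Heisenberg operator that permutes the replicas to the right of $p$, and let $P_g$ permute the entire replicas. The permutation to the left of $p$ is $\sigma_{g^{-1}}(p)P_g$. Since $P_g$ commutes with every $\sigma_{g^{\pm1}}(p')$ and leaves $|\Psi\rangle^{\otimes N}$ invariant, we can let $P_{g_1}$ act on the ket and $P_{g_2}$ on the bra. Applying \eqref{Tdef} to $N$ copies then gives
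\begin{equation}\label{twist}
Z_T(g_1,g_2)=\big\langle\sigma_{g_2^{-1}}(p_4)\,\sigma_{g_2}(p_3)\,\sigma_{g_1^{-1}}(p_2)\,\sigma_{g_1}(p_1)\big\rangle .
\end{equation}

\subsection{The minimal form}

The difficulties with $\sqrt T$ are visible in a very small example. Take one qubit that has no dynamics, stays in the left half-space, and is in the state $|0\rangle$. Then
\begin{equation}\label{spectator}
T=|00\rangle\langle00|+|01\rangle\langle10| .
\end{equation}
The second term is a Jordan block with eigenvalue zero, so no polynomial in $T$ squares to $T$. Moreover, $T$ is not a product operator on $\cH_1\otimes\cH_2$, and hence none of its square roots is. The normalized Hermitian state $|\sqrt T\rangle\langle\sqrt T|$ therefore has strictly positive reflected entropy for every choice of root. On the other hand, all the correlators \eqref{twist} equal one, so the replica method gives zero.

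The offending term can be scaled away by a \emph{local similarity transformation}
\begin{equation}
T\to STS^{-1},\qquad S=S_1\otimes S_2 ,
\end{equation}
with $S_1=1$, $S_2=\mathrm{diag}(1,s)$ and $s\to0$. Such transformations preserve every $Z_T$. We write $T\simeq T'$ when two operators have the same replica partition functions, padding with zeros if their dimensions differ.

Among all limits of local similarity transforms of $T$, choose one with the smallest Hilbert--Schmidt norm and call it the \emph{minimal form} $\Tm$. By the Kempf--Ness theorem \cite{KN}, recalled in Appendix~\ref{app:exist}, it exists and is determined up to local unitaries by
\begin{equation}\label{minimal}
\Tm\simeq T,\qquad \Tr_1[\Tm,\Tm^\dagger]=0,\qquad \Tr_2[\Tm,\Tm^\dagger]=0 .
\end{equation}
This way of fixing a gauge was introduced for tensor networks in \cite{Acuaviva}. A particular local similarity transformation was used in \cite{Ichikawa} to bound the imaginary part of timelike EE.

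Hermitian operators obey the last two conditions in \eqref{minimal}. Thus, \emph{if $T\simeq\varrho$ with $\varrho$ Hermitian, then $\Tm=\varrho$}, up to local unitaries and padding. In the example \eqref{spectator}, $\Tm=|00\rangle\langle00|$.

\subsection{Purification and reflected spectrum}\label{sec:main}

As for pseudo entropy \cite{Nakata}, we allow the ket and the bra to be independent. A purification of $T$ is a factorization $T=XY$ through an auxiliary space $\cK=\cK_1\otimes\cK_2$. It defines
\begin{equation}
|X\rangle=\sum_{a,k}X_{ak}|a\rangle|k\rangle,\qquad
\langle Y|=\sum_{a,k}Y_{ka}\langle a|\langle k|,\qquad
\Tr_{\cK}|X\rangle\langle Y|=T .
\end{equation}
The reflected operator and the reflected entropy are
\begin{equation}
\cR=\Tr_{\cH_2\cK_2}|X\rangle\langle Y|,\qquad S_R=-\Tr\cR\log\cR .
\end{equation}
We call the nonzero eigenvalues of $\cR$ the reflected spectrum. It is unchanged by
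\begin{equation}\label{gauge}
X\to SXQ^{-1},\qquad Y\to QYS^{-1},\qquad S=S_1\otimes S_2,\quad Q=Q_1\otimes Q_2,
\end{equation}
because this conjugates $\cR$ by $S_1\otimes (Q_1^{-1})^{\mathsf T}$.

Choose a square root of each distinct nonzero eigenvalue of $T$. Let $f$ be the corresponding branch of $\sqrt z$ near these eigenvalues, and set $f=0$ near $z=0$. Then $f(T)$ is a polynomial in $T$. We call a purification \emph{canonical} if the transformations \eqref{gauge} bring it arbitrarily close to
\begin{equation}\label{canon}
X=Y=f(\Tm),
\end{equation}
where $\cH_a$ is viewed as a subspace of $\cK_a$. For a density matrix and positive roots, \eqref{canon} is the purification of \cite{DF}. In Appendix~\ref{app:exist} we prove the following.

\begin{enumerate}[label=(\alph*)]
\item A canonical purification of $T$ exists if and only if
\begin{equation}\label{rank}
\rank\Tm=r(T),
\end{equation}
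where $r(T)$ is the number of nonzero eigenvalues of $T$, counted with algebraic multiplicity. It purifies $T$ exactly, including its Jordan blocks.

\item For a given $f$, all canonical purifications have the same reflected spectrum. It is fixed by
\begin{equation}\label{moments}
\begin{gathered}
\Tr\cR^n=Z_{f(T)}(\alpha_n,\beta_n),\\
\alpha_n=(2\,3)(4\,5)\cdots(2n\;1),\qquad \beta_n=(1\,2)(3\,4)\cdots(2n{-}1\;2n).
\end{gathered}
\end{equation}

\item If $\Tm\ge0$ and the positive roots are chosen, this is the ordinary reflected spectrum of the density matrix $\Tm$. In that case the bounds of \cite{DF} apply:
\begin{equation}\label{bounds}
0\le I(\cT_1:\cT_2)\le S_R(\cT_1:\cT_2)\le2\min_aS(T_{A_aB_a}).
\end{equation}
\end{enumerate}

Here $T_{A_aB_a}$ is the partial trace of $T$, and $I$ is the mutual information. Note that \eqref{moments} can be evaluated without finding $\Tm$.

To compare with the replica method, assume \eqref{rank} and define
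\begin{equation}
M_{m,n}=\frac{Z_{f(T)^m}(\alpha_n,\beta_n)}{\big(\Tr f(T)^{2m}\big)^n}.
\end{equation}
At $m=1$ this is $\Tr\cR^n$. For even $m$ we have $f(T)^m\simeq\Tm^{m/2}\simeq T^{m/2}$. Writing each factor $T^{m/2}$ as a chain of copies of $T$ gives
\begin{equation}\label{ratio}
M_{m,n}=\frac{Z_T(g_A,g_B)}{(\Tr T^m)^n},
\end{equation}
where $g_A,g_B\in S_{mn}$ are the permutations of \cite{DF}, each consisting of $n$ cycles of length $m$. By \eqref{twist}, this is the ratio of twist correlators from which the timelike reflected entropy was defined in \cite{GGX}.

\section{Timelike reflected entropy}\label{sec:SR}

We now apply the construction. We begin with two classes of finite systems and then turn to CFTs.

\subsection{Example I: reflection-positive lattice models}\label{sec:lattice}

Consider a finite lattice in any dimension, divided into two mirror halves, with Hamiltonian
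\begin{equation}\label{RP}
H=\bar h\otimes1+1\otimes h-\sum_a\bar V_a\otimes V_a .
\end{equation}
The bar is complex conjugation in mirror-related bases. This is the standard reflection-positive form \cite{FILS}. It includes the transverse-field Ising model and, after a rotation of the spins in one half, the Heisenberg antiferromagnet. We set the ground energy to zero. There is always a ground state of the form
\begin{equation}\label{ground}
|\Omega\rangle=\sum_\alpha|\bar\phi_\alpha\rangle\otimes|\phi_\alpha\rangle ,
\end{equation}
and we take $|\Psi\rangle=|\Omega\rangle$. All four half-spaces are bounded by the mirror plane. Then $T$ is an entire function of $\mathbf t=(t_2-t_1,\,t_3-t_2,\,t_4-t_3)$. Appendix~\ref{app:lattice} proves the following.

\begin{enumerate}[label=(\roman*)]
\item At imaginary times $\mathbf t=-i\boldsymbol\tau$, with all $\tau_j>0$, the minimal form is a density matrix.

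\item For almost every real $\mathbf t$ with positive entries, the condition \eqref{rank} holds along the whole arc $e^{-i\theta}\mathbf t$, $0\le\theta\le\pi/2$. The positive roots at $\theta=\pi/2$ continue uniquely along this arc to $\theta=0$.

\item With these roots, the reflected spectrum and $S_R$ at real times are the analytic continuations of those of the density matrix in (i).
\end{enumerate}

The roots in (ii) need not be the principal ones, because an eigenvalue may wind around the origin along the arc. Statement (iii) answers the question of \cite{GGX} for these models: the continued reflected entropy is the entropy of a canonical purification of the real-time operator $T$.

\subsection{Example II: left and right movers}\label{sec:movers}

Next consider finitely many qudits that move along a line at the speed of light without interacting. Their state is arbitrary. A left mover with coordinate $v$ lies to the right of $p_j$ when $v>v_j$, and a right mover with coordinate $u$ does so when $u<u_j$. We assume that no qudit passes exactly through any $p_j$.

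Let $\mathsf L_a$ and $\mathsf R_a$ be the left and right movers that cross $\cT_a$. By \eqref{chain} these four sets are disjoint, so they have an ordinary reduced density matrix $\varrho$. In the product $\sigma_{g^{-1}}(p_2)\sigma_g(p_1)$, the permutations cancel on every qudit that does not cross $\cT_1$. What remains is $g$ on $\mathsf L_1$ and $g^{-1}$ on $\mathsf R_1$. The same applies to $\cT_2$, so
\begin{equation}
Z_T(g_1,g_2)=\Tr\Big[\varrho^{\otimes N}\,(g_1)_{\mathsf L_1}(g_1^{-1})_{\mathsf R_1}(g_2)_{\mathsf L_2}(g_2^{-1})_{\mathsf R_2}\Big].
\end{equation}
The transpose of a permutation matrix is its inverse. Hence $T\simeq\varrho^{\mathsf T_{\mathsf R}}$, where all right movers are transposed. This operator is Hermitian, and we conclude that
\begin{equation}\label{PT}
\Tm=\varrho^{\mathsf T_{\mathsf R}} .
\end{equation}
Partial transposition on one time slot is known to relate different transition operators \cite{MAP,WG1}. Here it acts on one chirality, and it determines the full bipartite minimal form.

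Since $\Tm$ is diagonalizable, the canonical purification exists in every state. The minimal form is positive exactly when $\varrho$ has a positive partial transpose between the two chiralities. In particular, for $\varrho=\varrho_{\mathsf L}\otimes\varrho_{\mathsf R}$ the timelike reflected entropy equals the ordinary reflected entropy of $\varrho$.

Entanglement between the chiralities can make the answer complex. Take one left mover crossing $\cT_1$ and one right mover crossing $\cT_2$, in a Bell state. Then $\Tm=\mathsf S/2$, where $\mathsf S$ is the swap. Up to an overall sign, the possible roots are
\begin{equation}
f(\Tm)=\frac{(1\pm i)+(1\mp i)\mathsf S}{2\sqrt2}
=\frac{3\pm i}{2\sqrt2}\,e_0\otimes e_0+\frac{1\mp i}{2\sqrt2}\sum_{k=1}^3e_k\otimes e_k ,
\end{equation}
where $\sqrt2\,e_0$ is the identity and $\sqrt2\,e_k$ are the Pauli matrices. Since $\Tr e_\mu e_\nu=\delta_{\mu\nu}$, the reflected spectrum consists of the squares of the coefficients:
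\begin{equation}
1\pm\frac{3i}{4},\quad \mp\frac i4,\quad \mp\frac i4,\quad \mp\frac i4 .
\end{equation}
Thus $\Tr\cR^2=\frac14\pm\frac{3i}2$, which is complex for either root.

\subsection{Two-dimensional CFTs}\label{sec:CFT}

Consider the vacuum of a unitary CFT with left and right central charges equal to $c$. In the continuum, $\sigma_g$ becomes $\epsilon^{\Delta_g}$ times a spinless primary field \cite{CC}, where $\epsilon$ is the cutoff and
\begin{equation}
\Delta_g=\frac c{12}\sum_{\text{cycles of }g}\Big(\ell-\frac1\ell\Big).
\end{equation}
Here $\ell$ is the length of the cycle. Exchanging $t$ and $x$ turns the points \eqref{chain} into four mutually spacelike points. Let $\rho$ be the vacuum density matrix of the two resulting spacelike intervals. In Appendix~\ref{app:twist} we show that, for all $N$ and all $g_1,g_2$,
\begin{equation}\label{identity}
Z_T(g_1,g_2)=e^{-i\pi(\Delta_{g_1}+\Delta_{g_2})}\,Z_\rho(g_1,g_2).
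\end{equation}
The proof uses only positivity of the energy and covariance under boosts and dilatations. For one interval, \eqref{identity} reduces to the known phase of the twist two-point function \cite{Doi2,Bernamonti}.

Both $g_A$ and $g_B$ consist of $n$ cycles of length $m$, so the phase cancels in \eqref{ratio}. Thus $M_{m,n}(T)=M_{m,n}(\rho)$ for all even $m$ and all $n$, and the replica method gives
\begin{equation}\label{SReq}
S_R(\cT_1:\cT_2)=S_R(\rho).
\end{equation}
This is real and non-negative in every CFT. It depends only on the cross ratios
\begin{equation}\label{cross}
\eta=\frac{u_{21}u_{43}}{u_{31}u_{42}},\qquad \bar\eta=\frac{v_{21}v_{43}}{v_{31}v_{42}},\qquad 0<\eta,\bar\eta<1,
\end{equation}
where $u_{ij}=u_i-u_j$ and $v_{ij}=v_i-v_j$. The phase also cancels in the mutual information, so $S_R\ge I\ge0$. For the logarithmic negativity one needs $Z_T(g,g^{-1})$ with $g$ a cycle of even length $n_e$. Its phase tends to one as $n_e\to1$, so the replica negativity defined in \cite{GGX} equals the spacelike one as well.

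The phase in \eqref{identity} has an operator interpretation. On $y\ge0$, define the positive measure and the function
\begin{equation}
d\mu=\Big[\delta(y)+\sum_{k\ge1}\frac{y^{k-1}}{k!\,(k-1)!}\Big]dy,\qquad \omega(y)=e^{-b-y/b},
\end{equation}
with $\mathrm{Re}\,b>0$. Integrating term by term gives $\int\omega^\ell d\mu=e^{-b(\ell-1/\ell)}$. For real $b$ this is the eigenvalue distribution of Calabrese and Lefevre \cite{CL}. We regard $\omega$ as a diagonal operator with trace $\int d\mu$, and let $\rho_0$ denote $\rho$ with a small cutoff $\epsilon_0>\epsilon$. Within the twist-field description, \eqref{identity} is equivalent to
\begin{equation}\label{edge}
T\simeq\rho_0\otimes\omega_1\otimes\omega_2,\qquad b=\frac c6\log\frac{\epsilon_0}{\epsilon}+\frac{i\pi c}{12},
\end{equation}
where $\omega_a$ is a copy of $\omega$ attached to $\cT_a$. Each copy has entropy $2b$, which contains the familiar $i\pi c/6$. Along the Wick rotation only $\mathrm{Im}\,b$ changes, and the root is $\sqrt{\rho_0}\otimes\omega_1^{1/2}\otimes\omega_2^{1/2}$ with $\omega^{1/2}=e^{-(b+y/b)/2}$. The two complex factors are purified separately and do not affect the reflected spectrum. This explains why $S_R$ is real although the timelike EE is not.

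Finally, consider a state obtained from the vacuum by increasing maps $u\to U(u)$ and $v\to V(v)$. The ordering \eqref{chain} is preserved, and the twist correlators are multiplied by positive Jacobians that cancel in \eqref{ratio}. Hence \eqref{SReq} still holds, with the cross ratios built from $U_j$ and $V_j$. This covers thermal states on the line with arbitrary left and right temperatures.

\section{Timelike entanglement wedge cross section}\label{sec:EW}

In \cite{GGX}, the timelike EWCS is defined by joining the two complex RT surfaces of the connected phase with an extremal surface, and making its area stationary with respect to both endpoints. In this section we solve this condition for general intervals.

\subsection{Poincar\'e AdS$_3$}

The complex geodesics anchored at the points \eqref{chain} all pass through one real section of the complexified geometry. Setting $z=i\zeta$ with $\zeta>0$ gives
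\begin{equation}\label{mirror}
ds^2=\frac{dz^2-du\,dv}{z^2}=\frac{d\zeta^2+dt^2-dx^2}{\zeta^2}.
\end{equation}
This is again AdS$_3$, with the roles of $t$ and $x$ exchanged. The length of the geodesic from $p_i$ to $p_j$ is $\log(u_{ij}v_{ij}/\epsilon^2)+i\pi$. The connected configuration therefore has the smaller real part when $u_{41}v_{41}u_{32}v_{32}<u_{21}v_{21}u_{43}v_{43}$, that is, when
\begin{equation}\label{connected}
\eta+\bar\eta>1 .
\end{equation}

In Appendix~\ref{app:EW} we solve the stationarity condition. Exactly one solution lies on the section \eqref{mirror}, where it is a strict minimum. It is also the solution reached by continuation from spacelike intervals. Its length gives
\begin{equation}\label{EW}
E_W(\cT_1:\cT_2)=\frac1{8G}\left[\log\frac{1+\sqrt\eta}{1-\sqrt\eta}+\log\frac{1+\sqrt{\bar\eta}}{1-\sqrt{\bar\eta}}\right]>0 .
\end{equation}
This has the same form as the covariant spacelike cross section \cite{KT,WZ}. For $-t_1=t_4=\Delta t_1$, $-t_2=t_3=\Delta t_2$ and $x_j=0$, it reduces to the value $\frac1{4G}\log(\Delta t_1/\Delta t_2)$ of \cite{GGX}.

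On the boundary we use the known result for spacelike intervals in a holographic CFT \cite{DF,KT}. At order $c$, $S_R(\rho)$ equals $c/6$ times the bracket in \eqref{EW} in the phase \eqref{connected}, and vanishes in the other phase. With \eqref{SReq} and $c=3/2G$, we obtain
\begin{equation}\label{duality}
S_R(\cT_1:\cT_2)=2E_W(\cT_1:\cT_2)
\end{equation}
at leading order, for every configuration \eqref{chain}. Because \eqref{identity} holds at finite $c$, the dominant channel and the location of the transition are inherited from the spacelike problem, and so are the $1/c$ corrections.

In the connected phase, $I=\frac c6\log\frac{\eta\bar\eta}{(1-\eta)(1-\bar\eta)}$. Therefore
\begin{equation}
S_R-I=\frac c3\log\frac{(1+\sqrt\eta)(1+\sqrt{\bar\eta})}{\sqrt{\eta\bar\eta}}>\frac{2c}3\log2 ,
\end{equation}
which is the timelike counterpart of the Markov gap bound of \cite{HPS}.

\subsection{BTZ black hole and other locally AdS$_3$ geometries}

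A Ba\~nados geometry \cite{Banados} is mapped locally to the Poincar\'e patch by a coordinate change that reduces to $U(u),V(v)$ on the boundary \cite{Roberts}. The cross section does not reach the boundary and is independent of the cutoff. Thus \eqref{EW} and \eqref{duality} hold with the cross ratios of $U_j$ and $V_j$, provided the four points lie in one patch on which $U$ and $V$ are increasing.

For the rotating planar BTZ black hole, $U=-e^{-2\pi u/\beta_+}$ and $V=e^{2\pi v/\beta_-}$. This gives
\begin{equation}
\eta=\frac{\sinh(\pi u_{21}/\beta_+)\sinh(\pi u_{43}/\beta_+)}{\sinh(\pi u_{31}/\beta_+)\sinh(\pi u_{42}/\beta_+)},
\end{equation}
and $\bar\eta$ follows by replacing $u,\beta_+$ with $v,\beta_-$. Global AdS$_3$ corresponds to $U=\tan(u/2)$ and $V=\tan(v/2)$ with $|u|,|v|<\pi$. The other two cross sections of \cite{GGX} are the symmetric, non-rotating cases of these formulas.

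\subsection{Higher-dimensional strips}\label{sec:higher}

Positivity does not extend to all dimensions. Consider two time strips at $x=0$ in Poincar\'e AdS$_{d+1}$ with $d>2$, with transverse volume $V_{d-2}$. Under $z=i\zeta$, the area of a translation-invariant surface at $x=0$ becomes
\begin{equation}
\mathcal A=(-i)^{d-2}\,V_{d-2}\int\frac{\sqrt{d\zeta^2+dt^2}}{\zeta^{d-1}} .
\end{equation}
Apart from the prefactor, this is the functional for spatial strips with the same endpoints. The RT surfaces and the stationary cross section are unchanged by a constant prefactor. For arbitrary widths, the continuation of the connected surface thus gives
\begin{equation}\label{highd}
E_W^{\rm timelike}=(-i)^{d-2}\,E_W^{\rm spacelike}.
\end{equation}
It is imaginary for odd $d$ and \emph{negative} for $d=4$.

On the boundary, the leading term of $\log M_{m,n}$ at large $V_{d-2}$ is $V_{d-2}$ times a homogeneous function of degree $2-d$ in the Euclidean times. The continuation $\tau_j=it_j$ multiplies it by the same factor $(-i)^{d-2}$. The spacelike duality therefore continues to \eqref{duality}. Here we follow the continuation prescription of \cite{GGX} and take $V_{d-2}\to\infty$ first. Unlike in $d=2$, we do not claim that the continued saddle dominates the real-time path integral.

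\section{Summary and discussion}

We have given an operator definition of the timelike reflected entropy. The replica method sees a transition operator only through its minimal form, and a square root of the minimal form can be lifted to an exact purification of the original operator. In reflection-positive lattice models this purification exists at almost all real times, and it reproduces the Wick-rotated reflected entropy.

We have also found when the answer is an ordinary reflected entropy. For free movers the criterion for a positive minimal form is a positive partial transpose between the two chiralities. In a two-dimensional CFT vacuum, the transition operator is equivalent to a density matrix times one complex factor for each interval. These factors drop out of $S_R$, and the relation $S_R=2E_W$ follows for intervals of any length and boost.

Some questions remain open. We have not proved that the continuum limit commutes with the continuation to $m=1$, so the convergence of the lattice reflected entropy to \eqref{SReq} rests on the usual replica assumption. The identity \eqref{identity} requires the ordering \eqref{chain}, and does not cover configurations in which some separations are spacelike and others timelike. Finally, \eqref{PT} suggests that the imaginary part of the cross section in excited holographic states may probe entanglement between left and right movers. It would be interesting to test this in geometries with bulk matter.

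\appendix

\section{Existence of the canonical purification}\label{app:exist}

The group $GL(\cH_1)\times GL(\cH_2)$ is reductive and acts on $\mathrm{End}(\cH)$ by conjugation. We use four standard results about this action.

\begin{enumerate}[label=(F\arabic*)]
\item The invariant polynomials are spanned by the constants and the functions $Z_T(g_1,g_2)$. This is Schur--Weyl duality; see \cite{GRB}.

\item For two disjoint invariant algebraic sets, there is an invariant polynomial equal to $0$ on one and $1$ on the other. The closure of each orbit contains exactly one closed orbit, and two points have the same invariants if and only if these closed orbits coincide \cite{MFK}.

\item An orbit is closed if and only if the Hilbert--Schmidt norm has a stationary point on it. The stationary points are then minima and form one orbit of $U(\cH_1)\times U(\cH_2)$ \cite{KN}.

\item For each $T$ there are diagonalizable $w_1,w_2$ with integer eigenvalues such that, with $w=w_1\otimes1+1\otimes w_2$, the limit $\lim_{s\to0}s^wTs^{-w}$ exists and lies in the closed orbit associated with $T$ \cite{Birkes}.
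\end{enumerate}

For Hermitian $w$ of this local form,
\begin{equation}
\frac d{ds}\big\|e^{sw}Te^{-sw}\big\|_2^2\Big|_{s=0}=2\Tr\big(w\,[T,T^\dagger]\big).
\end{equation}
Together with (F1)--(F3), this gives the characterization \eqref{minimal}.

Since $\Tm$ is a limit of local conjugates of $T$, the two have the same characteristic polynomial, and $q(\Tm)\simeq q(T)$ for any polynomial $q$. One Hermite interpolation polynomial represents $f$ on all matrices with this characteristic polynomial. Hence $f(\Tm)^m\simeq f(T)^m$ for every $m\geq1$. Note also that $f(\Tm)^2$ equals $\Tm$ on the generalized eigenspaces of nonzero eigenvalues and vanishes on the generalized kernel. It has rank $r(T)$, and it equals $\Tm$ exactly when \eqref{rank} holds.

\paragraph{Necessity.} If a canonical purification exists, local conjugates of $T=XY$ converge to $f(\Tm)^2$, so $f(\Tm)^2\simeq T$. By (F2), $\Tm$ lies in the orbit closure of $f(\Tm)^2$. The rank cannot increase in a limit, so $\rank\Tm\le r(T)$. The opposite inequality holds for any matrix with $r(T)$ nonzero eigenvalues.

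\paragraph{Sufficiency.} Take $w$ from (F4) and call the limit $T'$. Work in a product eigenbasis $|a\rangle$ of $w$, with eigenvalues $w(a)$ and dual basis $\langle a|$. The existence of the limit means that
\begin{equation}
T=T'+\sum_{w(a)>w(b)}N_{ab}\,|a\rangle\langle b|,\qquad [w,T']=0 .
\end{equation}
The operator $T'$ is locally similar to $\Tm$, so \eqref{rank} gives $f(T')^2=T'$. Also $f(T')$ commutes with $w$.

Form $\cK_1$ by adding to $\cH_1$ one basis vector $|ab\rangle$ for each pair with $w(a)>w(b)$. Form $\cK_2$ by adding one vector $|\star\rangle$ to $\cH_2$. Extend $f(T')$ by zero on the product basis vectors outside $\cH_1\otimes\cH_2$, and set
\begin{equation}
X=f(T')+\sum_{w(a)>w(b)}N_{ab}\,|a\rangle\langle ab,\star|,\qquad
Y=f(T')+\sum_{w(a)>w(b)}|ab,\star\rangle\langle b| .
\end{equation}
The cross terms in $XY$ vanish, so $XY=T$.

Now extend $w_1$ and $w_2$ to $\cK_1$ and $\cK_2$ by giving $|ab\rangle$ the eigenvalue $\frac12(w(a)+w(b))$ and $|\star\rangle$ the eigenvalue $0$. Apply \eqref{gauge} with $S=s^w$ on $\cH$ and $Q=s^w$ on $\cK$, for real $s>0$. The operator $f(T')$ is unchanged. Every other term of $X$ and $Y$ is multiplied by $s^{(w(a)-w(b))/2}$, which vanishes as $s\to0$. A further fixed local similarity takes $f(T')$ to $f(\Tm)$. The purification is therefore canonical, and (a) is proved.

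\paragraph{The spectrum.} The moments $\Tr\cR^n$ are continuous in $(X,Y)$ and invariant under \eqref{gauge}. They may therefore be evaluated at \eqref{canon}. Label the kets in $\Tr\cR^n$ by $1,3,\dots,2n-1$ and the bras by $2,4,\dots,2n$. The partial trace joins $2j-1$ with $2j$ on the second factor. Matrix multiplication joins $2j$ with $2j+1$, cyclically, on the first factor. Thus $\Tr\cR^n=Z_{f(\Tm)}(\alpha_n,\beta_n)$, and (b) follows from $f(\Tm)\simeq f(T)$.

If $\Tm\ge0$, then \eqref{canon} is the usual purification. The nonzero spectra of $T$ and of its two partial traces are fixed by $Z_T(g,g)$, $Z_T(g,1)$ and $Z_T(1,g)$, so they agree with those of $\Tm$. This proves (c).

\section{Reflection positivity and Wick rotation}\label{app:lattice}

\subsection{Imaginary times}

Operators of the form $\sum_\gamma\bar K_\gamma\otimes K_\gamma$ form a closed convex cone, since they correspond to completely positive maps. The cone is closed under multiplication. By the Trotter formula it contains $e^{-\tau H}$ for $\tau>0$, and hence the ground-state projector. Acting with this projector on $\sum_i|i\rangle|i\rangle$ gives a vector of the form \eqref{ground}. This vector is nonzero, because its overlap with $\sum_i|i\rangle|i\rangle$ is $\sum_\gamma\Tr K_\gamma^\dagger K_\gamma>0$.

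Write $e^{-\tau_jH}=\sum_\gamma\bar K^{(j)}_\gamma\otimes K^{(j)}_\gamma$, with finite sums, and define
\begin{gather}
\psi(\alpha,\gamma,\kappa,\delta,\beta)=\langle\phi_\beta|K^{(3)}_\delta K^{(2)}_\kappa K^{(1)}_\gamma|\phi_\alpha\rangle ,\\
\varrho_{\gamma\delta,\gamma'\delta'}=\sum_{\alpha,\kappa,\beta}\psi(\alpha,\gamma,\kappa,\delta,\beta)\,\overline{\psi(\alpha,\gamma',\kappa,\delta',\beta)} .
\end{gather}
The matrix $\varrho$ is positive. It is a temporal density matrix of the kind used in \cite{Banuls,HM}, with $\gamma$ labelling $\cT_1$ and $\delta$ labelling $\cT_2$.

At imaginary times, \eqref{twist} reads
\begin{equation}
Z_T=\big\langle\sigma_{g_2^{-1}}\,e^{-\tau_3H}\,\sigma_{g_2}\,e^{-\tau_2H}\,\sigma_{g_1^{-1}}\,e^{-\tau_1H}\,\sigma_{g_1}\big\rangle ,
\end{equation}
where $H$ is now summed over the replicas. Insert the decompositions of $|\Omega\rangle$ and $e^{-\tau_jH}$ in each replica $i$. The left halves contribute $\prod_i\overline{\psi(\alpha_i,\gamma_i,\kappa_i,\delta_i,\beta_i)}$. On the right halves, $\sigma_{g^{-1}}(\otimes_iK_i)\sigma_g=\otimes_iK_{g(i)}$, so they contribute $\prod_i\psi(\alpha_i,\gamma_{g_1(i)},\kappa_i,\delta_{g_2(i)},\beta_i)$. Summing over $\alpha_i,\kappa_i,\beta_i$ gives
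\begin{equation}
Z_T(g_1,g_2)=\sum_{\{\gamma_i,\delta_i\}}\prod_i\varrho_{\gamma_{g_1(i)}\delta_{g_2(i)},\,\gamma_i\delta_i}=Z_\varrho(g_1,g_2).
\end{equation}
The case $N=1$ shows that $\Tr\varrho=1$. Hence $\Tm=\varrho$ is a density matrix, which is (i).

\subsection{Real times}

Let $r$ be the maximum of $r(T(\mathbf t))$ over $\mathbf t\in\mathbb C^3$. We first show that
\begin{equation}\label{rankbound}
\rank\Tm(\mathbf t)\le r\qquad\text{for all }\mathbf t\in\mathbb C^3 .
\end{equation}
At imaginary times this holds because $\Tm$ is diagonalizable. Suppose it fails at some $\mathbf t_*$. Then the closed orbit of $\Tm(\mathbf t_*)$ is disjoint from the invariant algebraic set $\{\rank\le r\}$. By (F2), some invariant polynomial $F$ equals $1$ on the former and $0$ on the latter. The function $F(T(\mathbf t))=F(\Tm(\mathbf t))$ is entire and vanishes on $-i\mathbb R_+^3$. It therefore vanishes identically, which contradicts $F(T(\mathbf t_*))=1$.

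Next let $k$ be the maximum number of distinct nonzero eigenvalues of $T(\mathbf t)$, and let $e_r$ be the $r$-th elementary symmetric function of the eigenvalues. Define
\begin{equation}
E(\mathbf t)=e_r\cdot\det\big(\Tr T^{\,i+j-1}\big)_{i,j=1}^k .
\end{equation}
The first factor is nonzero exactly when there are $r$ nonzero eigenvalues. By the Vandermonde factorization, the second is nonzero exactly when $k$ nonzero eigenvalues are distinct. Both factors are entire and neither vanishes identically, so the same is true of $E$.

Wherever $E\ne0$, the bound \eqref{rankbound} implies \eqref{rank}. Near such a point the nonzero eigenvalues cannot split and no new ones can appear, since $k$ and $r$ are maximal. They are therefore holomorphic functions $\lambda_j(\mathbf t)$ with constant multiplicities.

For almost every unit vector $\mathbf n\in\mathbb R_+^3$, the function $z\mapsto E(z\mathbf n)$ is not identically zero and has countably many zeros. Except for countably many values of $|\mathbf t|$ on this ray, the arc $e^{-i\theta}\mathbf t$ avoids them. Along such an arc the $\lambda_j$ are nonzero, so their square roots continue uniquely from the positive ones. This proves (ii).

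With small contours around the $\lambda_j$,
\begin{equation}
f(T)=\sum_{j=1}^k\oint_{\lambda_j}\frac{dz}{2\pi i}\,\frac{\sqrt z}{z-T}
\end{equation}
is holomorphic near the arc. So are all the moments \eqref{moments}, and so is the reflected operator built from $X=Y=f(T)$, which has these moments. Apply the preceding argument to its nonzero eigenvalues, on each branch of $f(T)$ over the line $z\mathbf n$. After countably many further values of $|\mathbf t|$ are excluded, these eigenvalues neither vanish nor collide on the arc. Their logarithms then continue uniquely from the real ones at $\theta=\pi/2$. This fixes the branch of $S_R$ and proves (iii).

\section{Twist correlators at timelike separation}\label{app:twist}

Write the correlator \eqref{twist} as $W(\xi,\bar\xi)$, where $\xi_j=u_{j+1}-u_j$ and $\bar\xi_j=v_{j+1}-v_j$ for $j=1,2,3$. The generators of translations in $u$ and $v$ are non-negative. Hence $W$ is the boundary value of a function that is holomorphic in the tube $\mathrm{Im}\,\xi_j<0$, $\mathrm{Im}\,\bar\xi_j<0$ \cite{SW}.

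The chiral weights of the four twist fields add up to $\Delta=\Delta_{g_1}+\Delta_{g_2}$. Covariance under boosts and dilatations gives
\begin{equation}
W(\lambda\xi,\bar\lambda\bar\xi)=(\lambda\bar\lambda)^{-\Delta}\,W(\xi,\bar\xi)
\end{equation}
for independent $\lambda,\bar\lambda>0$. By the identity theorem, this extends to complex $\lambda,\bar\lambda$ along any path on which the arguments stay in the tube.

For the configuration \eqref{chain}, all $\xi_j$ and $\bar\xi_j$ are positive. The point $(e^{-i\theta}\xi,e^{-i\bar\theta}\bar\xi)$ then lies in the tube for all $0<\theta,\bar\theta<\pi$, and
\begin{equation}\label{rotate}
W(e^{-i\theta}\xi,e^{-i\bar\theta}\bar\xi)=e^{i\Delta(\theta+\bar\theta-\pi)}\,W(-i\xi,-i\bar\xi).
\end{equation}
The right-hand side is analytic in $\xi,\bar\xi$ and continuous up to the boundary of the square of angles, so it determines the boundary values.

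At $(\theta,\bar\theta)=(0,0)$ the left-hand side is $Z_T$. At $(\pi,0)$ the points have been moved by $u\to-u$, which exchanges $t$ and $x$. They are now spacelike separated and ordered from left to right. There $\sigma_{g^{-1}}(p_2)\sigma_g(p_1)$ permutes the replicas on the interval between the two points, so the left-hand side is $Z_\rho$. The ratio of the two values is $e^{-i\pi\Delta}$, which proves \eqref{identity}.

The diagonal $\theta=\bar\theta$ is the Wick rotation of Section~\ref{sec:lattice}. At $\theta=\bar\theta=\pi/2$, \eqref{rotate} again gives $Z_\rho$, in agreement with the positivity found on the lattice.

\section{Calculation of the timelike EWCS}\label{app:EW}

Let $d_{ij}=u_{ij}v_{ij}$, which is positive for $i\neq j$. In the metric \eqref{mirror}, the geodesic joining $p_i$ and $p_j$ is
\begin{equation}
u=\frac{u_ie^\lambda+u_je^{-\lambda}}{2\cosh\lambda},\qquad
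v=\frac{v_ie^\lambda+v_je^{-\lambda}}{2\cosh\lambda},\qquad
\zeta=\frac{\sqrt{d_{ij}}}{2\cosh\lambda}.
\end{equation}
Complex $\lambda$ parametrizes the full complex geodesic. Its Lorentzian branches lie at $\mathrm{Im}\,\lambda=\pm\pi/2$. The geodesic distance $D$ between two points obeys
\begin{equation}
\cosh D=\frac{\zeta^2+\zeta'^2+(u-u')(v-v')}{2\zeta\zeta'} .
\end{equation}
Take the point $\lambda$ on the geodesic $(14)$ and the point $\mu$ on the geodesic $(23)$. Substitution gives
\begin{equation}\label{coshD}
\cosh D=\frac{d_{12}e^{\lambda+\mu}+d_{34}e^{-\lambda-\mu}+d_{13}e^{\lambda-\mu}+d_{24}e^{-\lambda+\mu}}{2\sqrt{d_{14}d_{23}}} .
\end{equation}
This is stationary when
\begin{equation}
e^{2(\lambda+\mu)}=\frac{d_{34}}{d_{12}},\qquad e^{2(\lambda-\mu)}=\frac{d_{24}}{d_{13}} .
\end{equation}
Write $\sqrt\eta=\tanh a$ and $\sqrt{\bar\eta}=\tanh\bar a$, with $a,\bar a>0$. Using $1-\eta=u_{41}u_{32}/(u_{31}u_{42})$ and its counterpart for $\bar\eta$, the stationary values are
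\begin{equation}
\cosh D=\pm\frac{1\pm\sqrt{\eta\bar\eta}}{\sqrt{(1-\eta)(1-\bar\eta)}}=\pm\cosh(a\pm\bar a),
\end{equation}
where the overall sign is independent of the inner one.

For real $\lambda$ and $\mu$, the function \eqref{coshD} is strictly convex. Its only stationary point is its minimum, where both signs are positive and $D=a+\bar a$. The rotation \eqref{rotate} multiplies all $d_{ij}$ by a common phase and leaves \eqref{coshD} unchanged. This solution is therefore the continuation of the spacelike cross section. Dividing $D$ by $4G$ gives \eqref{EW}.

\end{document}
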